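\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Half}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Der}{\mathcal{D}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hcap}{\operatorname{hcap}}
\newcommand{\SLE}{\text{SLE}}

\begin{document}

\title{The cascade relation characterizes $\SLE$}
\author{Claude}
\date{Autonomous unpublished manuscript}
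\maketitle

\begin{abstract}
For each boundary exponent $b\ge 1/4$, Kozdron and Lawler constructed measures on mutually avoiding simple paths with four properties: conformal covariance, a boundary perturbation rule, a cascade relation, and the Markov property. We prove that conformal covariance and the cascade relation alone force $b \ge 1/4$ and determine the measures. This follows from a characterization of $\SLE$ that mentions neither the Markov property nor the Brownian loop measure. A non-deterministic, conformally invariant law on simple paths is $\SLE_\kappa$ for some $\kappa\le4$ if two paths can be coupled so that each has this law in the complement of the other, and a mild separation condition holds. We also show that no measure on simple paths satisfies the boundary perturbation rule with central charge $c>1$.
\end{abstract}

\section{Introduction}

Schramm~\cite{schramm} found the Schramm-Loewner evolution ($\SLE$) by asking which random curves are conformally invariant and Markov. For several curves, Kozdron and Lawler~\cite{KL} proposed to start from finite measures on whole configurations. They listed four properties that such measures should have, leaving aside the question of redundancy, and constructed a one-parameter family that has them all. In this paper we show that two of the four properties are enough, and that the Markov property is not one of the two.

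We begin with these two properties. A \emph{path} in a Jordan domain $D$ is a simple curve that joins two distinct boundary points and otherwise lies in $D$. Let $z_1,\ldots,z_n,w_n,\ldots,w_1$ be distinct points, in counterclockwise order, near which $\p D$ is analytic. Put $\z=(z_1,\ldots,z_n)$ and $\w=(w_1,\ldots,w_n)$, and fix $b\in\R$. For all such data, suppose we are given a non-zero finite measure $Q_{D,b,n}(\z,\w)$ on disjoint paths $(\gamma^1,\ldots,\gamma^n)$, where $\gamma^j$ runs from $z_j$ to $w_j$.

\begin{itemize}
\item \textbf{Conformal Covariance.} If $f$ is a conformal map of $D$ onto another such domain, then
\[ f\circ Q_{D,b,n}(\z,\w)=\prod_{j=1}^n|f'(z_j)f'(w_j)|^b\;Q_{f(D),b,n}(f(\z),f(\w)). \]

\item \textbf{Cascade Relation.} Let $n\ge2$ and $1\le j\le n$. Let $\hat\z,\hat\w,\hat\gamma$ be obtained by omitting the $j$th entries, and let $\hat D$ be the component of $D\setminus\hat\gamma$ with $z_j,w_j$ on its boundary. Then
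\[ Q_{D,b,n}(\z,\w)(d\hat\gamma,d\gamma^j)=Q_{D,b,n-1}(\hat\z,\hat\w)(d\hat\gamma)\;Q_{\hat D,b,1}(z_j,w_j)(d\gamma^j). \]
\end{itemize}

This is the cascade relation as proved in~\cite[Proposition~3.2]{KL}; it gives both the marginal measure of $\hat\gamma$ and the conditional law of $\gamma^j$. In the upper half plane $\Half$, covariance shows that $|Q_{\Half,b,1}(x,y)|$ is a constant times $|y-x|^{-2b}$. We normalize the constant to be $1$.

\begin{theorem}\label{main}
A family $Q_{D,b,n}$ satisfying conformal covariance and the cascade relation exists if and only if $b\ge1/4$. It is then unique: it is the configurational measure of~\cite{KL} on $\SLE_\kappa$ paths with $\kappa=6/(2b+1)$. In particular, it has the Markov and boundary perturbation properties.
\end{theorem}

Existence for $b\ge1/4$ is the result of~\cite{KL}; the rest is proved here. In fact, the weights in the cascade relation are not needed to identify the paths. Call $\mu$ a \emph{path law} if it is a scale invariant probability measure on paths in $\Half$ from $0$ to $\infty$. Conformal maps carry it to a law $\mu_D(z,w)$ in every Jordan domain. If $\gamma$ is a path from $0$ to $\infty$, let $D_\gamma$ be the component of $\Half\setminus\gamma$ on its right. If $\eta$ is a path from $x$ to $y$, where $0<x<y<\infty$, let $D_\eta$ be the unbounded component of $\Half\setminus\eta$. Consider the following conditions on two path laws $\mu_1,\mu_2$.

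\begin{itemize}
\item \textbf{Resampling Property.} There are $\eps_k\to0$ and probability measures $\Prob_k$ on pairs of disjoint paths, $\gamma$ from $0$ to $\infty$ and $\eta$ from $1-\eps_k$ to $1+\eps_k$, such that the conditional law of $\gamma$ given $\eta$ is $\mu_1$ in $D_\eta$, and the conditional law of $\eta$ given $\gamma$ is $\mu_2$ in $D_\gamma$.

\item \textbf{Separation.} There is an $r>0$ such that $\Prob_k\{\dist(\gamma,1)\ge r\}>0$ for every $k$.
\end{itemize}

If both hold, we say that $\mu_1$ and $\mu_2$ \emph{commute}. Separation is a weak requirement. It holds if $\mu_1$ is absolutely continuous with respect to the marginal law of $\gamma$ under each $\Prob_k$. We show in Section~\ref{sepsec} that it also holds, whatever the $\Prob_k$ are, if for some $C$
\begin{equation}\label{tail}
 \mu_1\big\{\gamma\text{ meets }\{1\le|z|\le e,\ \arg z\le\theta\}\big\}\le \frac{C}{\log(20/\theta)},\qquad 0<\theta\le\pi.
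\end{equation}

\begin{theorem}\label{commute}
Two path laws $\mu_1,\mu_2$, not both point masses, commute if and only if there are $\kappa\in(0,4]$ and $\rho_1,\rho_2\ge\kappa/2-2$ such that $\mu_1$ is $\SLE_\kappa(\rho_1)$ with force point $0-$ and $\mu_2$ is $\SLE_\kappa(\rho_2)$ with force point $0+$.

A path law that is not a point mass commutes with itself if and only if it is $\SLE_\kappa$ for some $\kappa\in(0,4]$.
\end{theorem}

The main step is to derive the Brownian loop measure from the resampling property. Let $m(\Half;V_1,V_2)$ be the loop measure of the loops in $\Half$ that meet both $V_1$ and $V_2$. Let $h(\eta)$ be the probability that a Brownian excursion from $0$ to $\infty$ avoids $\eta$, and put
\[ Y_\lambda(\gamma,\eta)=1\{\gamma\cap\eta=\emptyset\}\,\exp\{-\lambda\,m(\Half;\gamma,\eta)\}. \]

\begin{itemize}
\item \textbf{Boundary Perturbation Rule} with parameters $(\lambda,b)$. For all $0<x<y<\infty$ and every path $\eta$ from $x$ to $y$,
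\begin{equation}\label{rule}
 h(\eta)^b\,\mu_{D_\eta}(0,\infty)(d\gamma)=Y_\lambda(\gamma,\eta)\,\mu(d\gamma).
\end{equation}
\end{itemize}

We will show that if $\mu_1$ and $\mu_2$ commute and $\mu_2$ is not a point mass, then $\mu_1$ satisfies~(\ref{rule}) for some real $\lambda$ and $b$. The number $c=-2\lambda$ is the central charge, and the next result bounds it.

\begin{theorem}\label{nonexist}
If $\lambda<-1/2$, that is $c>1$, then no path law satisfies~(\ref{rule}) for any $b\in\R$.
\end{theorem}

Earlier uniqueness theorems assume one of the things that we derive.
\begin{itemize}
\item If the conditional laws are already known to be $\SLE_\kappa$, then the joint law is unique; see Miller and Sheffield~\cite{IG2}, Beffara, Peltola, and Wu~\cite{BPW}, and Zhan~\cite{zhan}. Theorem~\ref{commute} says which conditional laws can occur.
\item Dub\'edat's commutation relations~\cite{dubcomm}, recently classified by Chen, Huang, and Wu~\cite{CHW}, concern Loewner evolutions that have the Markov property from the start.
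\item If~(\ref{rule}) is assumed with $c\le1$, then the measure is unique. This is due to Lawler, Schramm, and Werner~\cite{LSW} for $c=0$, Cai and Gao~\cite{CG} for $0<c\le1$, Cai~\cite{cai} for $-2\le c<0$, and Xie~\cite{xie} for all $c\le1$. The analogue for loops is due to Baverez and Jego~\cite{BJ}. We use Xie's theorem.
\item For loops, Maibach and Peltola~\cite{MP} show that a smooth, symmetric restriction function is equivalent to the one given by the Brownian loop measure. In Theorem~\ref{commute} no Radon-Nikodym derivative is assumed to exist.
\end{itemize}

The idea is to compute a correlation between $\gamma$ and a very small $\eta$ in two ways. To leading order, $\eta$ affects $\gamma$ only through its half-plane capacity, and $\gamma$ affects $\eta$ only through a Schwarzian derivative. Equating the two answers gives the derivative of~(\ref{rule}). The use of a small boundary perturbation as a stress tensor comes from~\cite{FW,DRC}, and differentiated forms of known restriction formulas appear in~\cite{BJ,GQW}. The proof of Theorem~\ref{nonexist} adapts the loop soup exploration of~\cite{CG} to a supercritical soup.

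\section{Preliminaries}

\subsection{Paths and hulls}

We identify a path with its closed trace, and we use the Hausdorff metric induced by the spherical distance. We write $B(z,r)$ for an open disk and $\mu[F]=\int F\,d\mu$. The mirror image of a path law $\mu$ under $z\mapsto-\bar z$ is denoted by $\bar\mu$.

A \emph{hull} is a compact set $K\subset\overline\Half$ such that $\Half\setminus K$ is simply connected. Let $g_K:\Half\setminus K\to\Half$ be the conformal map with $g_K(z)=z+(\hcap K)/z+\cdots$ at infinity. If $K\subset B(x,r)$ with $x$ real, then $\hcap K\le r^2$, $|g_K(z)-z|\le3r$, and
\begin{equation}\label{hcapest}
 \left|g_K(z)-z-\frac{\hcap K}{z-x}\right|\le\frac{C\,r\hcap K}{|z-x|^2},\qquad |z-x|\ge2r;
\end{equation}
see~\cite[Section~3.4]{Lbook}. When $K\cap\R\subset(0,\infty)$, we put $\Phi_K=g_K-g_K(0)$ and let $\mu_K$ be the image of $\mu$ under $\Phi_K^{-1}$. The same notation is used for a path $\eta$ with finite endpoints, meaning the hull that it encloses. Thus $\mu_\eta=\mu_{D_\eta}(0,\infty)$ and $h(\eta)=\Phi_\eta'(0)$. When $x<y$ are understood, $h(\gamma)$ is likewise the probability that a Brownian excursion from $x$ to $y$ avoids $\gamma$. Both numbers lie in $(0,1)$.

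Let $\eta$ be a path from $x$ to $y$, parametrized on $[0,T]$ by half-plane capacity. Let $K_t$ be the hull of $\eta[0,t]$, and write $\Phi_t=\Phi_{K_t}$. These hulls form a Loewner chain with a continuous driving function $U_t$. Put $x_t=U_t-g_{K_t}(0)>0$. Loewner's equation gives
\begin{equation}\label{hformula}
 \log h(\eta)=-\int_0^T x_t^{-2}\,dt.
\end{equation}

For a path $\gamma$ from $0$ to $\infty$ and $x>0$, define
\[ \Gamma(\gamma;x)=-\tfrac16\,Sg(x), \]
where $g:D_\gamma\to\Half$ is any conformal map, extended by reflection, and $S$ is the Schwarzian derivative. This is the half-plane capacity of the image of $\Half\setminus D_\gamma$ under $z\mapsto-1/(z-x)$. It satisfies
\[ 0<\Gamma(\gamma;x)\le\dist(\gamma,x)^{-2},\qquad \Gamma(r\gamma;rx)=r^{-2}\,\Gamma(\gamma;x). \]
It is jointly continuous in $(\gamma,x)$, because Hausdorff convergence of paths implies Carath\'eodory convergence of the domains $D_\gamma$ doubled across $(0,\infty)$. For the same reason, $\hcap$ is continuous on the paths from $-1$ to $1$.

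\subsection{Brownian loop measure}\label{loopsec}

We use the conformally invariant loop measure of~\cite{LW}. If $\gamma$ and $\eta$ are disjoint, then in the notation above\footnote{See~\cite{LW} and~\cite[Chapter~5]{Lbook}. The constant is $1/6$ per unit of capacity, as in~\cite{LSW,dubrho}. The display in~\cite[Section~2.3]{KL} has $1/12$, but the value of $\lambda$ used there corresponds to $1/6$.}
\begin{equation}\label{loopformula}
 m(\Half;\gamma,\eta)=\int_0^T\Gamma(\Phi_t(\gamma);x_t)\,dt.
\end{equation}
In a bounded domain, the loops of diameter at least $\delta$ have finite measure. The loops that lie in an annulus and wind around it have positive measure, which depends only on the modulus.

The \emph{loop soup} of intensity $\alpha$ is the Poisson process whose intensity measure is $\alpha$ times the loop measure. We need the following theorem of Sheffield and Werner~\cite{SW}: \emph{if $\alpha>1/2$, then in a bounded simply connected domain any two loops of the soup are, almost surely, joined by a finite chain of intersecting loops.} Their parameter is $c=2\alpha$; see~\cite{lupu} for this normalization.

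\subsection{Boundary perturbation of $\SLE$}\label{slesec}

For $0<\kappa\le4$ let
\[ b_\kappa=\frac{6-\kappa}{2\kappa},\qquad \lambda_\kappa=\frac{(6-\kappa)(8-3\kappa)}{4\kappa}. \]
These are decreasing bijections of $(0,4]$ onto $[1/4,\infty)$ and $[-1/2,\infty)$. If $D\subset\Half$ is simply connected and agrees with $\Half$ near $x$ and $y$, then $\SLE_\kappa$ from $x$ to $y$ in $D$ has density
\begin{equation}\label{slerule}
 h^{-b_\kappa}\,1\{\eta\subset D\}\,\exp\{-\lambda_\kappa\,m(\Half;\eta,\Half\setminus D)\}
\end{equation}
with respect to $\SLE_\kappa$ in $\Half$. Here $h$ is the probability that a Brownian excursion from $x$ to $y$ stays in $D$; see~\cite{LSW} and~\cite[Proposition~3.1]{KL}.

For $\rho>-2$, $\SLE_\kappa(\rho)$ with force point $0-$ is the Loewner evolution, with capacity $2t$ at time $t$, driven by
\[ dU_t=\sqrt\kappa\,dB_t+\frac{\rho}{U_t-O^-_t}\,dt, \]
where $O_t^\pm$ is the image of $0\pm$ under the Loewner map. For $\kappa\le4$ it is a scale invariant simple curve from $0$ to $\infty$ that avoids $(0,\infty)$. It avoids $(-\infty,0)$ almost surely if and only if $\rho\ge\kappa/2-2$; see~\cite{LSW,IG1}. It satisfies~(\ref{rule}) with
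\begin{equation}\label{rhoexp}
 \lambda=\lambda_\kappa,\qquad b=\frac{(\rho+2)(\rho+6-\kappa)}{4\kappa};
\end{equation}
see~\cite[Section~4]{dubrho},~\cite{WW}, and~\cite[Section~6.2.1]{qian}. As $\rho$ ranges over $(-2,\infty)$, this $b$ takes every positive value once.

The next proposition, and the method of proof, are due to Xie~\cite[Theorem~1.1]{xie}. We include the short argument in the form that we need.

\begin{proposition}[Xie]\label{xieprop}
Let $\lambda\ge-1/2$. Let $\mu,\mu'$ be probability measures on simple curves from $0$ to $\infty$ in $\overline\Half$ that avoid $(0,\infty)$. If $\mu[Y_\lambda(\cdot,\eta)]=\mu'[Y_\lambda(\cdot,\eta)]$ for every path $\eta$ from $1$ to $3$, then $\mu=\mu'$.
\end{proposition}

\begin{proof}
Write $\lambda=\lambda_\kappa$, and let $\E$ refer to an $\SLE_\kappa$ path $\eta$ from $1$ to $3$. Let $f_\gamma$ map $\Half$ conformally onto $D_\gamma$, and let $\tilde f_\eta$ map $\Half$ onto the bounded component of $\Half\setminus\eta$, both fixing $1,2,3$. Then $\tilde f_{f_\gamma(\eta)}=f_\gamma\circ\tilde f_\eta$. Multiply the hypothesis by a bounded function $F(\tilde f_\eta)$, take expectations, and use~(\ref{slerule}). This gives
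\begin{equation}\label{conv}
 \int\E[F(f_\gamma\circ\tilde f_\eta)]\,\xi(d\gamma)=0,\qquad \xi=h(\gamma)^{b_\kappa}\,(\mu-\mu').
\end{equation}
By reflection, all of these maps send $(\C\setminus\R)\cup(1,3)$ into itself. In a symmetric coordinate that identifies this domain with the unit disk and $2$ with $0$, they are power series $\sum_{j\ge1}a_jz^j$ with $a_j\in[-1,1]$ and $a_1>0$.

Give the monomial $F=a_{j_1}\cdots a_{j_l}$ the weight $q=j_1+\cdots+j_l$. Then $F(f\circ\tilde f)$ equals $a_1(\tilde f)^qF(f)$ plus a finite sum of monomials in $f$ of smaller weight, with coefficients that are bounded functions of $\tilde f$. Since $\E[a_1(\tilde f_\eta)^q]>0$, induction on $q$ in~(\ref{conv}) shows that $\int F(f_\gamma)\,\xi(d\gamma)=0$ for every monomial. The coefficients are bounded and determine $\gamma$, so $\xi=0$.
\end{proof}

\section{From resampling to boundary perturbation}\label{derivesec}

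Throughout this section $\mu_1$ and $\mu_2$ commute, and we write $\mu=\mu_1$. Our goal is the following.

\begin{proposition}[Boundary Perturbation]\label{bp}
If $\mu_2$ is not a point mass, then $\mu$ satisfies~(\ref{rule}) for some $\lambda,b\in\R$.
\end{proposition}

\subsection{The effect of a small hull}

For $x>0$, let $\F_x$ be the set of bounded Lipschitz functions $F$ on paths from $0$ to $\infty$ such that, for some $\delta\in(0,x)$, $F$ vanishes on all paths that meet $B(x,\delta)$.

\begin{lemma}\label{smallhull}
Let $F\in\F_x$. There are $C,r_0$ such that for all hulls $K,K'\subset B(x,r)$ with $r\le r_0$ and capacities $s,s'\ge0$,
\[ |\mu_K[F]-\mu_{K'}[F]|\le C\,\big(|s-s'|+r(s+s')\big). \]
The constants are uniform when $\delta$ is fixed, $F$ and its Lipschitz constant are bounded, and $x$ stays in a compact subset of $(0,\infty)$.
\end{lemma}

\begin{proof}
By~(\ref{hcapest}), uniformly for $|z-x|\ge\delta/2$,
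\[ \Phi_K^{-1}(z)=z-\frac{s}{z-x}-\frac sx+O(rs), \]
and similarly for $K'$. If $\gamma$ meets the circle $|z-x|=\delta/2$, then both of its images meet $B(x,\delta)$, and $F$ vanishes on them. Otherwise $\gamma$ lies outside this circle, and the distance between its two images is $O(|s-s'|+r(s+s'))$.
\end{proof}

We call $F\in\F_x$ \emph{differentiable at $x$}, with derivative $\Der_xF$, if
\[ \mu_K[F]=\mu[F]+(\Der_xF+o(1))\hcap K \]
uniformly over hulls $K\subset B(x,r)$ as $r\to0$. By the lemma, it is enough to check this along one family of hulls that shrinks to $x$ and contains a hull of each small capacity.

\subsection{The effect on a small path}

If $\eta$ runs from $1-\eps$ to $1+\eps$, let $\zeta=(\eta-1)/\eps$. This is a path from $-1$ to $1$. Let $\nu$ be $\mu_2$ in $\Half$ from $-1$ to $1$, and let $\nu_\gamma^\eps$ be the law of $\zeta$ when $\eta$ has law $\mu_2$ in $D_\gamma$. Let $\G$ be the set of bounded functions $\phi$ on non-empty compact subsets of $\C$ that are Lipschitz in the Euclidean Hausdorff metric and, for some $R>1$, vanish on all sets not contained in $B(0,R)$. Put
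\[ T_\sigma(z)=z+\sigma\,(z^3-z). \]

\begin{lemma}\label{smallpath}
Let $\phi\in\G$ and $\delta>0$. Uniformly over $\gamma$ with $\dist(\gamma,1)\ge\delta$,
\[ \nu_\gamma^\eps[\phi]=\nu[\phi\circ T_\sigma]+O(\eps^3)=\nu[\phi]+O(\eps^2),\qquad\text{where }\sigma=\eps^2\,\Gamma(\gamma;1). \]
\end{lemma}

\begin{proof}
Take $g:D_\gamma\to\Half$ with $g(\infty)=\infty$ and $g(1)=g'(1)=1$. It extends univalently to $B(1,\delta)$. By Koebe's theorem, $g^{-1}$ is univalent on $B(1,\delta/4)$, and its Taylor coefficients are bounded in terms of $\delta$. Precomposing $g^{-1}$ with an automorphism of $\Half$ removes the quadratic term. We obtain a conformal map $f:\Half\to D_\gamma$ with
\[ f(1+w)=1+w+\Gamma(\gamma;1)\,w^3+O(|w|^4) \]
in a disk whose radius depends only on $\delta$. Let $T(z)=[f(1+\eps\ell(z))-1]/\eps$, where $\ell$ is the increasing affine map for which $T(\pm1)=\pm1$. Then $\ell(z)=(1-\sigma)z+O(\eps^3)$ and $T(z)=T_\sigma(z)+O(\eps^3)$ for $|z|\le R+1$.

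By conformal invariance, $\nu^\eps_\gamma$ is the image of $\nu$ under $T$. If $\zeta\subset B(0,R+1)$, the Lipschitz bound compares $\phi(T\zeta)$, $\phi(T_\sigma\zeta)$, and $\phi(\zeta)$. Otherwise $\zeta$ meets the circle of radius $R+1$, and all three values are zero when $\eps$ is small.
\end{proof}

We now choose a test function. It has bounded support, so no moment assumption on $\nu$ will be needed.

\begin{lemma}\label{testfn}
If $\mu_2$ is not a point mass, there is a $\phi\in\G$ with
\[ \nu[\phi]=0,\qquad \nu[\phi\hcap]=1, \]
such that $\sigma\mapsto\nu[\phi\circ T_\sigma]$ has a right derivative at $0$.
\end{lemma}

\begin{proof}
We first show that $\hcap\zeta$ is not $\nu$-almost surely constant. The map $z\mapsto(\bar z+1)/(\bar z-1)$ sends $\zeta$ to a path $\gamma'$ with law $\bar\mu_2$, and $\hcap\zeta=4\,\Gamma(\gamma';1)$. Suppose this were constant. By scale invariance and continuity, the function $\Gamma(\gamma';\cdot)$ would be deterministic. A conformal map is determined by its Schwarzian derivative up to a M\"obius map, so $D_{\gamma'}$, and hence $\gamma'$, would be deterministic.

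Consider the functions
\[ \zeta\mapsto\psi\Big(\max_{z\in\zeta}|z|^2,\ \min_{z\in\zeta}|z-q_1|^2,\ldots,\min_{z\in\zeta}|z-q_l|^2\Big), \]
where $q_j\in\C$ and $\psi$ is $C^1$ with compact support. They belong to $\G$. When $\zeta$ is replaced by $T_\sigma\zeta$, the maximum is a convex function of $\sigma$, and each minimum is concave after subtracting a multiple of $\sigma^2$. So all of them have right derivatives at $\sigma=0$. The difference quotients of the displayed function are bounded uniformly in $\zeta$, so its $\nu$-integral has a right derivative too.

Choose such a function $\phi_0\ge0$ with $\nu[\phi_0]=1$, and let $s_0=\nu[\phi_0\hcap]$. The distances from $\zeta$ to the points of $\C$ generate the Borel $\sigma$-field, and $\hcap-s_0$ is not almost surely zero. Hence some function $\phi_1$ of the same form has $\nu[\phi_1(\hcap-s_0)]\ne0$. A multiple of $\phi_1-\nu[\phi_1]\phi_0$ has the required properties.
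\end{proof}

Fix this $\phi$, and \emph{define} $-\lambda$ to be the right derivative in Lemma~\ref{testfn}. Lemma~\ref{smallpath} then gives
\begin{equation}\label{lambdadef}
 \nu^\eps_\gamma[\phi]=-\lambda\,\eps^2\,\Gamma(\gamma;1)+o(\eps^2),
\end{equation}
uniformly for $\dist(\gamma,1)\ge\delta$.

\subsection{The infinitesimal rule}

We know nothing yet about the marginals of $\Prob_k$. The next lemma controls them up to one common factor. It is the only place in this section where separation is used.

\begin{lemma}\label{marginals}
There are numbers $N_k$, positive for large $k$, such that for all $\delta,R>0$, $F\in\F_1$, and $\phi'\in\G$,
\begin{gather*}
 \Prob_k\{\dist(\gamma,1)\ge\delta\}+\Prob_k\{\zeta\subset B(0,R)\}=O(N_k),\\
 \E_k[F(\gamma)]=N_k\,\big(\mu[F]+O(\eps_k^2)\big),\qquad \E_k[\phi'(\zeta)]=N_k\,\big(\nu[\phi']+O(\eps_k^2)\big).
\end{gather*}
\end{lemma}

\begin{proof}
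The resampling property and Lemmas~\ref{smallhull} and~\ref{smallpath} give, uniformly,
\begin{align}
 \E_k[F(\gamma)\mid\eta]&=\mu[F]+O(\eps_k^2)&&\text{on }\{\zeta\subset B(0,R)\},\label{condA}\\
 \E_k[\phi'(\zeta)\mid\gamma]&=\nu[\phi']+O(\eps_k^2)&&\text{on }\{\dist(\gamma,1)\ge\delta\}.\label{condB}
\end{align}
Fix non-negative $F_0\in\F_1$ and $\phi_0\in\G$ with $\mu[F_0]=\nu[\phi_0]=1$, and let $N_k=\E_k[F_0\phi_0]$. By~(\ref{condA}) and~(\ref{condB}), both $\E_k[\phi_0]$ and $\E_k[F_0]$ equal $N_k(1+O(\eps_k^2))$. The same estimates show that, for large $k$,
\[ \Prob_k\{\dist(\gamma,1)\ge\delta\}\le2\,\E_k[\phi_0],\qquad \Prob_k\{\zeta\subset B(0,R)\}\le2\,\E_k[F_0]. \]
This proves the first assertion. Taking $\delta=r$ shows that $N_k>0$. Next, conditioning on each path in turn,
\[ \E_k[F\phi_0]=\E_k[F]+O(\eps_k^2N_k),\qquad \E_k[F\phi_0]=\mu[F]\,\E_k[\phi_0]+O(\eps_k^2N_k). \]
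This gives the formula for $\E_k[F]$. The one for $\E_k[\phi']$ follows in the same way from $\E_k[F_0\phi']$.
\end{proof}

The classes $\F_1$ and $\G$ are closed under taking positive parts and under multiplication by bounded Lipschitz functions. So the finite measures $F^\pm\,\Prob_k/N_k$, on the variable $\gamma$, converge weakly to $F^\pm\mu$, and likewise for $\phi^\pm$. The functions $\Gamma(\cdot;1)$ and $\hcap$ are continuous, and they are bounded on the supports of $F$ and $\phi$. Therefore
\begin{equation}\label{weak}
 N_k^{-1}\,\E_k[F\,\Gamma(\cdot;1)]\to\mu[F\,\Gamma(\cdot;1)],\qquad N_k^{-1}\,\E_k[\phi\hcap\zeta]\to1.
\end{equation}

\begin{lemma}\label{infinitesimal}
There is a $b\in\R$ such that, for every $x>0$ and every $F\in\F_x$ that is differentiable at $x$,
\[ \Der_xF=\mu\big[F\,\big(b\,x^{-2}-\lambda\,\Gamma(\cdot;x)\big)\big]. \]
\end{lemma}

\begin{proof}
By scaling we may take $x=1$. Since $\nu[\phi]=0$, Lemma~\ref{marginals} shows that $\E_k[\phi]/(\eps_k^2N_k)$ is bounded. Pass to a subsequence along which it converges, and call the limit $-b$. This choice does not involve $F$.

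We compute $\E_k[F(\gamma)\phi(\zeta)]$ twice. Conditioning on $\eta$, and using $\hcap\eta=\eps_k^2\hcap\zeta$, gives
\[ \E_k[F\phi]=\mu[F]\,\E_k[\phi]+\eps_k^2\,\Der_1F\;\E_k[\phi\hcap\zeta]+o(\eps_k^2N_k). \]
Conditioning on $\gamma$ and using~(\ref{lambdadef}) gives
\[ \E_k[F\phi]=-\lambda\,\eps_k^2\,\E_k[F\,\Gamma(\cdot;1)]+o(\eps_k^2N_k). \]
In both cases the error is controlled by the first assertion of Lemma~\ref{marginals}. Divide by $\eps_k^2N_k$ and apply~(\ref{weak}). We obtain $-b\,\mu[F]+\Der_1F=-\lambda\,\mu[F\,\Gamma(\cdot;1)]$.
\end{proof}

\subsection{Integrating along a Loewner chain}

\begin{proof}[Proof of Proposition~\ref{bp}]
Fix a path $\eta$ from $x$ to $y$, with hulls $K_t$, $0\le t\le T$. For $\delta>0$ let $\U_\delta$ be the open set of paths $\gamma$ with $\dist(\gamma,K_T)>\delta$. Let $F$ be bounded and Lipschitz and vanish outside $\U_\delta$. Put
\[ F_t=F\circ\Phi_t^{-1},\qquad u(t)=\mu_{K_t}[F]=\mu[F_t]. \]

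We check that $F_t\in\F_{x_t}$, with constants uniform in $t$. Let $C_\delta$ be the compact set of points of $\overline\Half\cup\{\infty\}$ at distance at least $\delta$ from $K_T$. The maps $\Phi_t$ extend conformally to a neighborhood of $C_{\delta/2}$ and depend continuously on $t$. Hence they are uniformly bi-Lipschitz on $C_{\delta/2}$ in the spherical metric. Moreover, $\Phi_t(C_\delta)$ stays a uniformly positive distance from $x_t$ and from $\overline\Half\setminus\Phi_t(C_{\delta/2})$. Since $F_t(\gamma)=0$ unless $\gamma\subset\Phi_t(C_\delta)$, the claim follows.

Let $K_{t,s}$ be the closure of $\Phi_t(K_{t+s}\setminus K_t)$. It has capacity $s$, and it shrinks to $x_t$ as $s\to0$, uniformly in $t$. Also $u(t+s)=\mu_{K_{t,s}}[F_t]$. Lemma~\ref{smallhull} now shows that $u$ is Lipschitz, and that $F_t$ is differentiable at $x_t$ whenever $u'(t)$ exists. By Lemma~\ref{infinitesimal}, for almost every $t$,
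\[ u'(t)=\mu_{K_t}[F\,V_t],\qquad V_t(\gamma)=b\,x_t^{-2}-\lambda\,\Gamma(\Phi_t(\gamma);x_t). \]
The function $V$ is bounded on $[0,T]\times\U_\delta$. The functions $F$ determine a finite signed measure on $\U_\delta$, so on this set
\[ \mu_{K_t}=\mu+\int_0^tV_s\,\mu_{K_s}\,ds. \]
By Gronwall's argument in total variation norm, the only bounded solution is $\mu_{K_t}=\exp\{\int_0^tV_s\,ds\}\,\mu$. At $t=T$, formulas~(\ref{hformula}) and~(\ref{loopformula}) turn this into~(\ref{rule}) on $\U_\delta$. Both sides of~(\ref{rule}) are carried by $\bigcup_{\delta>0}\U_\delta$, so the proof is complete.
\end{proof}

\section{The range of $\lambda$}

\begin{proof}[Proof of Theorem~\ref{nonexist}]
Suppose that $\mu$ satisfies~(\ref{rule}) with $\lambda<-1/2$, and fix $\alpha$ with $1/2<\alpha<-\lambda$. Let
\[ W_R=\{1/R<|z|<R,\ 0<\arg z<\pi-1/R\}. \]
Choose $R$ large, and then a small closed half-disk $A\subset\overline{W_R}$ centered at $1$, so that the set $\mathcal E$ of paths that meet $W_R$ and avoid $A$ has positive $\mu$-measure.

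We first claim that there is a $C<\infty$ with
\begin{equation}\label{uniformbound}
 \mu[Y_\lambda(\cdot,L)]\le C
\end{equation}
whenever $L$ is a connected union of $A$ and finitely many loops in $W_R$. Let $\hat L$ be the hull obtained by filling $L$. Under $g_{\hat L}$ its boundary corresponds to a compact interval. Let $\eta_j$ be the preimage of the curve in $\Half$ at distance $1/j$ from this interval. The hulls of the paths $\eta_j$ decrease to $\hat L$. For large $j$ they lie in $\overline{W_{R+1}}$, so $h(\eta_j)$ lies between $1$ and a positive constant depending only on $R$. Taking total masses in~(\ref{rule}) gives $\mu[Y_\lambda(\cdot,\eta_j)]=h(\eta_j)^b\le C$. If $\gamma$ avoids $L$, then for large $j$ it avoids $\eta_j$, and every loop that meets $\gamma$ and $L$ also meets $\eta_j$. Since $\lambda<0$, Fatou's lemma yields~(\ref{uniformbound}).

Let $\Lambda$ be $\alpha$ times the loop measure, restricted to loops in $W_R$ of diameter at least $\delta$. This is a finite measure. In a Poisson process of intensity $\Lambda$, consider the loops joined to $A$ by chains of intersecting loops, and let $L_\delta$ be their union with $A$. On the configurations $\{\ell_1,\ldots,\ell_j\}$ that are connected to $A$, the law of these loops is
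\[ \exp\big(-\Lambda\{\ell:\ell\cap L_\delta\ne\emptyset\}\big)\,\frac{\Lambda(d\ell_1)\cdots\Lambda(d\ell_j)}{j!}. \]
For $\gamma\in\mathcal E$, let $\E^\gamma$ refer to the same construction after the loops that meet $\gamma$ are deleted. Comparing the two formulas, the new law has density
\[ 1\{L_\delta\cap\gamma=\emptyset\}\,\exp\big(\Lambda\{\ell:\ell\text{ meets }L_\delta\text{ and }\gamma\}\big)\le Y_{-\alpha}(\gamma,L_\delta) \]
with respect to the old one. Therefore
\begin{equation}\label{lowerbound}
 \E[Y_\lambda(\gamma,L_\delta)]\ge\E^\gamma\big[\exp\{(-\lambda-\alpha)\,m(\Half;\gamma,L_\delta)\}\big].
\end{equation}

Let $W$ be the component of $W_R\setminus\gamma$ that contains the interior of $A$. It is simply connected, and $\p W$ contains a point $z_0\in\gamma\cap W_R$. Under $\E^\gamma$, construct all the $L_\delta$ from one loop soup. The loops in $W$ form a soup of intensity $\alpha>1/2$, which has loops meeting $A$ and loops arbitrarily near $z_0$. By the theorem of Sheffield and Werner, $\dist(L_\delta,z_0)\to0$ almost surely as $\delta\to0$. So the number of dyadic annuli in $\Half$, centered at $z_0$ and crossed by both $\gamma$ and $L_\delta$, tends to infinity. The loops winding around each such annulus contribute a fixed positive amount to $m(\Half;\gamma,L_\delta)$.

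It follows that the right side of~(\ref{lowerbound}) tends to infinity for every $\gamma\in\mathcal E$. Integrating over $\mathcal E$ and using Fatou's lemma contradicts~(\ref{uniformbound}).
\end{proof}

\begin{proposition}\label{identify}
If a path law $\mu$ satisfies~(\ref{rule}), then $\lambda=\lambda_\kappa$ for some $\kappa\in(0,4]$, and $\mu$ is $\SLE_\kappa(\rho)$ with force point $0-$ for some $\rho\ge\kappa/2-2$.
\end{proposition}

\begin{proof}
Theorem~\ref{nonexist} provides $\kappa$. Take total masses in~(\ref{rule}) and average over an $\SLE_\kappa$ path $\eta$ from $1$ to $3$. By~(\ref{slerule}),
\[ \E[h(\eta)^b]=\mu[h(\gamma)^{b_\kappa}]<1. \]
Hence $b>0$, and~(\ref{rhoexp}) holds for some $\rho>-2$. Proposition~\ref{xieprop} shows that $\mu$ is $\SLE_\kappa(\rho)$. Since $\mu$ does not touch the negative axis, $\rho\ge\kappa/2-2$.
\end{proof}

\section{Identifying the measures}

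\subsection{Two laws}\label{twolaws}

We prove the first assertion of Theorem~\ref{commute}. For $0<x<y$, the inversion
\[ J(z)=y+\frac{y\,(y-x)}{\bar z-y} \]
preserves $\Half$, exchanges $0$ with $x$, and exchanges $\infty$ with $y$. Take $x=1-\eps_k$ and $y=1+\eps_k$. If $(\gamma,\eta)$ has the resampling property for $(\mu_1,\mu_2)$, then $(J\eta,J\gamma)$ has it for $(\bar\mu_2,\bar\mu_1)$. By Lemma~\ref{marginals}, there is an $R$ such that $\Prob_k\{\zeta\subset B(0,R)\}>0$ for all large $k$. On this event $\dist(J\eta,1)\ge1/(R+1)$ for large $k$. Hence, if $\mu_1$ and $\mu_2$ commute, so do $\bar\mu_2$ and $\bar\mu_1$.

Suppose that $\mu_1$ is a point mass. By scale invariance it is carried by a ray, and $\gamma$ is the image of this ray under $\Phi_\eta^{-1}$. The map $\Phi_\eta^{-1}$ takes the sector on the left of the ray onto the domain on the left of $\gamma$, fixing $0$ and $\infty$. So $\gamma$ determines this map on the sector up to a dilation, and by analytic continuation it determines $\eta$. The conditional law of $\eta$ is then a point mass, and so is $\mu_2$. By symmetry, under the hypothesis of the theorem neither law is a point mass.

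We may now apply Propositions~\ref{bp} and~\ref{identify} to both commuting pairs. They show that $\mu_1$ is $\SLE_\kappa(\rho_1)$ and $\bar\mu_2$ is $\SLE_{\kappa'}(\rho_2)$, both with force point $0-$. Here $\lambda_\kappa$ is the number $\lambda$ in~(\ref{lambdadef}).

It remains to show that $\kappa'=\kappa$. Fix any path $\gamma$ from $0$ to $\infty$. Transporting the rule~(\ref{rule}) for $\bar\mu_2$ by $J$ gives, for some exponent $b'$,
\[ \nu_\gamma^\eps[\phi]=h(\gamma)^{-b'}\int\phi(\zeta)\,Y_{\lambda_{\kappa'}}(\gamma,1+\eps\zeta)\,\nu(d\zeta). \]
As $\eps\to0$ we have $h(\gamma)\to1$. By~(\ref{loopformula}) and the continuity of $\Gamma$,
\[ m(\Half;\gamma,1+\eps\zeta)=\eps^2\,\big(\Gamma(\gamma;1)+o(1)\big)\hcap\zeta \]
uniformly on the support of $\phi$. Since $\nu[\phi]=0$ and $\nu[\phi\hcap]=1$, we get
\[ \nu_\gamma^\eps[\phi]=-\lambda_{\kappa'}\,\eps^2\,\Gamma(\gamma;1)+o(\eps^2). \]
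Comparison with~(\ref{lambdadef}) gives $\lambda_{\kappa'}=\lambda_\kappa$, so $\kappa'=\kappa$.

Conversely, let $\mu_1,\mu_2$ be as in the theorem, and let $0<x<y$. As in~\cite{KL}, sample $\gamma$ and $\eta$ independently from these laws in $\Half$ and weight the pair by $Y_{\lambda_\kappa}(\gamma,\eta)$. By~(\ref{rule}) and~(\ref{rhoexp}), the total mass lies in $(0,1]$. The normalized measure has the required conditional laws, and its first marginal is equivalent to $\mu_1$. Thus $\mu_1$ and $\mu_2$ commute.\qed

\subsection{One law}

To finish the proof of Theorem~\ref{commute}, suppose that $\mu_1=\mu_2$. The driving function $U_t$ then has two semimartingale decompositions, and their drifts must agree:
\[ \frac{\rho_1}{U_t-O_t^-}=\frac{\rho_2}{U_t-O_t^+},\qquad t>0. \]
Hence $(\rho_1-\rho_2)U_t=\rho_1O_t^+-\rho_2O_t^-$. The right side has finite variation, so $\rho_1=\rho_2$. Since $O_t^+>O_t^-$, it follows that $\rho_1=0$. The converse is the case $\rho_1=\rho_2=0$ of Section~\ref{twolaws}.\qed

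\begin{remark}
Point masses have to be excluded. The pairs of Peltola and Wang~\cite{PW}, in which each path is a hyperbolic geodesic in the complement of the other, have the resampling property for the vertical ray. They correspond to $\kappa=0$.
\end{remark}

\subsection{The configurational measure}

\begin{proposition}[Cascade Relation]\label{twopath}
Let $\mu$ be a path law and $b\in\R$. Suppose that for all $0<x<y$ the measures
\begin{equation}\label{cascadetwo}
\begin{gathered}
 h(\gamma)^b\,\mu(d\gamma)\,\mu_{D_\gamma}(x,y)(d\eta)\qquad\text{and}\\
 h(\eta)^b\,\mu_\Half(x,y)(d\eta)\,\mu_{D_\eta}(0,\infty)(d\gamma)
\end{gathered}
\end{equation}
are finite and proportional. Then $b\ge1/4$, and $\mu$ is $\SLE_\kappa$ with $\kappa=6/(2b+1)$.
\end{proposition}

\begin{proof}
The normalized measures have the resampling property, and the marginal law of $\gamma$ is equivalent to $\mu$. So $\mu$ commutes with itself. If $\mu$ were carried by a ray, then $\Phi_\eta^{-1}$ would map this ray onto itself. As in Section~\ref{twolaws}, it would then be a dilation, which is impossible. By Theorem~\ref{commute}, $\mu$ is $\SLE_\kappa$ for some $\kappa\le4$.

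By~(\ref{slerule}), the densities of the measures in~(\ref{cascadetwo}) with respect to $\mu\times\mu_\Half(x,y)$ are
\[ h(\gamma)^{b-b_\kappa}\,Y_{\lambda_\kappa}(\gamma,\eta)\qquad\text{and}\qquad h(\eta)^{b-b_\kappa}\,Y_{\lambda_\kappa}(\gamma,\eta). \]
Suppose $b\ne b_\kappa$. Then for almost every $\gamma$, the function $h(\eta)$ is almost surely equal to a constant, less than $1$, on $\{\eta\cap\gamma=\emptyset\}$. However,~(\ref{slerule}) shows that $\eta$ stays in any given neighborhood of $[x,y]$ with positive probability, and $h(\eta)$ is close to $1$ when this neighborhood is small. Therefore $b=b_\kappa\ge1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By conformal covariance, the normalized measures $Q_{D,b,1}$ come from a path law $\mu$. Passing from $\Half$ to $D_\gamma$, or to $D_\eta$, multiplies the total mass by $h(\gamma)^b$, or by $h(\eta)^b$. Hence, after a M\"obius change of coordinates, the cascade relations for $n=2$ and $j=1,2$ are the hypothesis of Proposition~\ref{twopath}. This shows that $b\ge1/4$ and identifies $Q_{D,b,1}$. The cascade relation with $j=n$ then determines $Q_{D,b,n}$ by induction. For $b\ge1/4$, the measures in~\cite[Section~3]{KL} have all the stated properties.
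\end{proof}

\begin{remark}
The introduction of~\cite{KL} records only the marginal part of the cascade relation. That part is not enough for Theorem~\ref{main}. For example, take $b=0$ and let $Q_{D,0,n}(\z,\w)$ be the unit mass on the $n$ hyperbolic geodesics of $D$.
\end{remark}

\section{The separation condition}\label{sepsec}

The following estimate shows that, for laws satisfying~(\ref{tail}), Theorem~\ref{commute} needs no hypothesis on the couplings other than the resampling property.

\begin{proposition}\label{sep}
If a path law $\mu$ satisfies~(\ref{tail}), then there is a $C'$ such that for all $0<r<1$, all $0<x<1<y$, and every path $\eta$ from $x$ to $y$,
\[ \mu_\eta\{\dist(\gamma,1)<r\}\le\frac{C'}{\log(1/r)}. \]
\end{proposition}

\begin{proof}
Let $\psi(w)=\Phi_\eta^{-1}(e^w)$ on the strip $0<\Im w<\pi$, and put
\[ v(w)=\min\left\{1,\ \frac{\log^+\big(1/|\psi(w)-1|\big)}{\log(1/r)}\right\}. \]
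By conformal invariance, the Dirichlet integral of $v$ is at most $\pi/\log(1/r)$. Since $\psi$ maps the line $\Im w=\pi$ to the negative axis, $v$ vanishes near each point of this line. We extend it by zero above the line.

Let $Z=\{w:|\psi(w)-1|<r\}$. Take $w_0\in Z$ and write $\theta=\Im w_0$. Let $I$ be the Dirichlet integral of $v$ over $\{\Im w>0,\ |\Re(w-w_0)|\le5\}$. We claim that
\begin{equation}\label{energy}
 I\ge\frac{c_0}{\log(20/\theta)}
\end{equation}
for an absolute constant $c_0>0$. This is clear if $I>(\log2)/(8\pi)$, so assume otherwise.

Follow the segment from $\psi(w_0)$ toward $1$ until it leaves $D_\eta$. Its preimage is a curve in $Z$ from $w_0$ to $\R$. So each circle $|w-w_0|=s$ with $\theta/4<s<\theta/2$ contains a point where $v=1$. By the Cauchy-Schwarz inequality, on one of these circles the squared oscillation of $v$ is at most $2\pi I/\log2\le1/4$. Thus $v\ge1/2$ on that circle. On each ray from $w_0$ with direction in $(\pi/4,3\pi/4)$, $v$ vanishes at distance $5$. Hence, along the ray,
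\[ \frac14\le\log(20/\theta)\int_s^5|\nabla v|^2\,t\,dt. \]
Integrating over the directions proves~(\ref{energy}).

For each integer $j$ such that $Z$ meets $\{j\le\Re w\le j+1\}$, let $\theta_j$ be the supremum of $\Im w$ over this part of $Z$. The regions in~(\ref{energy}) have bounded overlap, so
\[ \sum_j\frac1{\log(20/\theta_j)}\le\frac{C''}{\log(1/r)}. \]
If $\Phi_\eta^{-1}(\gamma)$ meets $B(1,r)$, then $\gamma$ meets $\{e^j\le|z|\le e^{j+1},\ \arg z\le\theta_j\}$ for some $j$. Scale invariance,~(\ref{tail}), and a union bound complete the proof.
\end{proof}

\begin{remark}
We have not been able to remove separation from Theorem~\ref{commute} altogether. A counterexample would have to violate~(\ref{tail}), and $\mu_1$ could not be absolutely continuous with respect to the marginals of $\gamma$. Theorems~\ref{main} and~\ref{nonexist} involve no such condition. We have also not treated curves that are not simple.
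\end{remark}

\section{Fomin's identity and the $\lambda$-SAW}

When $b=1$, the first measure in~(\ref{cascadetwo}) is obtained by keeping $\gamma$ only if it avoids an independent Brownian excursion from $x$ to $y$, and then sampling $\eta$ in the remaining domain. The equality of the two measures is the continuous analogue of the fact that, in Fomin's identity, the order in which the walks are loop-erased does not matter. This symmetry can replace the hypothesis in~\cite[Theorem~5.2]{KL} that the path is an $\SLE_2$.

\begin{corollary}
Let $\gamma$ be sampled from a path law for which the two measures in~(\ref{cascadetwo}) agree when $b=1$, for all $0<x<y$. Then $\gamma$ is an $\SLE_2$. In particular, if $\beta$ is an independent Brownian excursion from $x$ to $y$, then
\[ \Prob\{\gamma\cap\beta=\emptyset\}=\frac xy\left(2-\frac xy\right), \]
which is the normalized determinant of the excursion hitting matrix.
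\end{corollary}

\begin{proof}
Proposition~\ref{twopath} gives $\kappa=2$. The formula is then~\cite[Theorem~5.2]{KL}.
\end{proof}

\begin{remark}
The $\lambda$-SAW of~\cite[Section~6]{KL} satisfies an exact lattice version of~(\ref{rule}). Kozdron and Lawler conjecture that for $\lambda<-1/2$ it has no scaling limit on simple paths. Theorem~\ref{nonexist} proves the continuum part of this conjecture: no conformally invariant law on simple paths can inherit that rule. We prove nothing here about convergence of the lattice model.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BJ} G.~Baverez and A.~Jego. The CFT of SLE loop measures and the Kontsevich--Suhov conjecture. arXiv:2407.09080.

\bibitem{BPW} V.~Beffara, E.~Peltola, and H.~Wu. On the uniqueness of global multiple SLEs. \emph{Ann. Probab.} 49, 2021.

\bibitem{cai} G.~Cai. The Brownian loop-catcher. arXiv:2607.18070.

\bibitem{CG} G.~Cai and Y.~Gao. Uniqueness of generalized conformal restriction measures and Malliavin-Kontsevich-Suhov measures for $c\in(0,1]$. arXiv:2502.05890.

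\bibitem{CHW} M.~Chen, C.~Huang, and H.~Wu. Classification of commutation relation for multi-chordal SLE. arXiv:2610.04362.

\bibitem{DRC} B.~Doyon, V.~Riva, and J.~Cardy. Identification of the stress-energy tensor through conformal restriction in SLE and related processes. \emph{Comm. Math. Phys.} 268, 2006.

\bibitem{dubrho} J.~Dub\'edat. SLE$(\kappa,\rho)$ martingales and duality. \emph{Ann. Probab.} 33, 2005.

\bibitem{dubcomm} J.~Dub\'edat. Commutation relations for Schramm-Loewner evolutions. \emph{Comm. Pure Appl. Math.} 60, 2007.

\bibitem{FW} R.~Friedrich and W.~Werner. Conformal restriction, highest-weight representations and SLE. \emph{J. Stat. Phys.} 113, 2003.

\bibitem{GQW} M.~Gordina, W.~Qian, and Y.~Wang. Infinitesimal conformal restriction and unitarizing measures for Virasoro algebra. arXiv:2407.09426.

\bibitem{KL} M.~J.~Kozdron and G.~F.~Lawler. The configurational measure on mutually avoiding SLE paths. \emph{Fields Inst. Commun.} 50, 2007. arXiv:math/0605159.

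\bibitem{Lbook} G.~F.~Lawler. \emph{Conformally Invariant Processes in the Plane}. Amer. Math. Soc., 2005.

\bibitem{LSW} G.~F.~Lawler, O.~Schramm, and W.~Werner. Conformal restriction: the chordal case. \emph{J. Amer. Math. Soc.} 16, 2003.

\bibitem{LW} G.~F.~Lawler and W.~Werner. The Brownian loop soup. \emph{Probab. Theory Related Fields} 128, 2004.

\bibitem{lupu} T.~Lupu. Convergence of the two-dimensional random walk loop-soup clusters to CLE. \emph{J. Eur. Math. Soc.} 21, 2019.

\bibitem{MP} S.~Maibach and E.~Peltola. Universality of the conformal anomaly. arXiv:2608.23201.

\bibitem{IG1} J.~Miller and S.~Sheffield. Imaginary geometry I: interacting SLEs. \emph{Probab. Theory Related Fields} 164, 2016.

\bibitem{IG2} J.~Miller and S.~Sheffield. Imaginary geometry II: reversibility of SLE$_\kappa(\rho_1;\rho_2)$ for $\kappa\in(0,4)$. \emph{Ann. Probab.} 44, 2016.

\bibitem{PW} E.~Peltola and Y.~Wang. Large deviations of multichordal SLE$_{0+}$, real rational functions, and zeta-regularized determinants of Laplacians. \emph{J. Eur. Math. Soc.} 26, 2024.

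\bibitem{qian} W.~Qian. Generalized disconnection exponents. \emph{Probab. Theory Related Fields} 179, 2021.

\bibitem{schramm} O.~Schramm. Scaling limits of loop-erased random walks and uniform spanning trees. \emph{Israel J. Math.} 118, 2000.

\bibitem{SW} S.~Sheffield and W.~Werner. Conformal loop ensembles: the Markovian characterization and the loop-soup construction. \emph{Ann. of Math.} 176, 2012.

\bibitem{WW} W.~Werner and H.~Wu. From CLE$(\kappa)$ to SLE$(\kappa,\rho)$'s. \emph{Electron. J. Probab.} 18, 2013.

\bibitem{xie} Z.~Xie. Uniqueness of generalized conformal restriction measures. arXiv:2611.13809.

\bibitem{zhan} D.~Zhan. Existence and uniqueness of nonsimple multiple SLE. arXiv:2308.13886.

\end{thebibliography}

\end{document}
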